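\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\W}{\mathcal W}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hs}{\mathsf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dtv}{d_{TV}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

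\title{On uniform in time propagation of chaos in metastable cases:\\ mean-field diffusions in a whole basin of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a McKean--Vlasov equation has several stable steady states, the associated system of $n$ particles follows it only until the empirical measure changes basin. Journel and Le Bris proposed to restore the approximation for all times by conditioning on the absence of such a transition. They showed that this works for the Curie--Weiss model, whose empirical measure is a one-dimensional chain.

We prove it for mean-field diffusions on $\R^d$ with a superlinear confinement and a Lipschitz interaction of arbitrary strength. No gradient structure is needed and the steady state may be degenerate. The domain may be its entire basin of attraction, or any neighbourhood that traps no other open set of solutions. The conditioned system reaches its quasi-stationary distribution in sub-exponential time, and its lifetime is exponentially distributed up to an exponentially small relative error.

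For smooth interactions and a linearly stable steady state, the quasi-stationary distribution is reached in time $O(\ln n)$ and the weak error is $O(1/n)$, uniformly in time. This covers the double-well model with quadratic interaction at every subcritical temperature.
\end{abstract}

\section{Introduction}

\subsection{About metastability and conditioning}

Take $n$ particles $\X_t=(X^1_t,\dots,X^n_t)$ in mean-field interaction, with empirical measure
\[
\pi(\X_t)=\frac1n\sum_{i=1}^n\delta_{X^i_t}.
\]
On bounded time intervals, $\pi(\X_t)$ is close to the solution $\rho_t$ of a non-linear Fokker--Planck equation. This is propagation of chaos \cite{Szn91,CD22}. At low temperature the equation may have several stable steady states. A solution started in the basin of attraction $B_\nu$ of one of them stays there forever, whereas the particle system is ergodic and visits all the basins. The approximation must therefore break down, even if only after a time exponentially large in $n$.

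Journel and Le Bris \cite{JLB25} suggested that leaving the basin is the only obstruction. Given a domain $D$ around $\nu$ and the exit time
\[
\tau_n=\inf\{t\ge0:\ \pi(\X_t)\notin D\},
\]
they set the goal of proving that
\begin{equation}\label{eq:goal}
\sup_{t\ge0}\Big|\E\big(\pi(\X_t)(f)\,\big|\,\tau_n>t\big)-\rho_t(f)\Big|\xrightarrow[n\to\infty]{}0,
\end{equation}
and that the conditioned law converges quickly to a quasi-stationary distribution (QSD). They did so for the Curie--Weiss model and a domain strictly inside the basin, with an error $n^{-\alpha}$ for some $\alpha>0$. They left open the case of interacting diffusions, starting with the double-well model.

A lower bound on $\tau_n$ does not give \eqref{eq:goal}. For $t\gg\E\tau_n$ the event $\{\tau_n>t\}$ is arbitrarily unlikely, and the conditioning favours whichever part of $D$ is the slowest to be left. The lifetime of $\nu$ has to be compared with that of every other region of $D$. These include the vicinity of $\partial B_\nu$, a set which is not known explicitly even for the double well \cite{MR24}. Moreover, for diffusions there is no autonomous finite-dimensional order parameter. In this article we prove \eqref{eq:goal} for general mean-field diffusions, without any information on $\partial B_\nu$.

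\subsection{The model and main results}

Let $\Pc$ be the set of probability measures on $\R^d$ with a finite first moment, endowed with the Wasserstein distance $\W$ of order one. On $E_n=(\R^d)^n$ we consider the system
\begin{equation}\label{eq:ps}
dX^i_t=F(X^i_t)\,dt+K\big(X^i_t,\pi(\X_t)\big)\,dt+\sqrt2\,dB^i_t,\qquad 1\le i\le n,
\end{equation}
where the $B^i$ are independent Brownian motions. The temperature has been absorbed in the drift by a change of time. The mean-field limit is
\begin{equation}\label{eq:nl}
d\overline X_t=F(\overline X_t)\,dt+K(\overline X_t,\rho_t)\,dt+\sqrt2\,dB_t,\qquad\rho_t=\mathcal L(\overline X_t).
\end{equation}

\begin{assumption}\label{ass:1}
The function $F$ is locally Lipschitz, and there exist $L,\ell,q>0$ such that, for $z,z'\in\R^d$ and $\mu,\mu'\in\Pc$,
\begin{gather*}
(z-z')\cdot\big(F(z)-F(z')\big)\le L|z-z'|^2-\ell|z-z'|^{2+q},\\
|K(z,\mu)-K(z',\mu')|\le L\big(|z-z'|+\W(\mu,\mu')\big).
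\end{gather*}
\end{assumption}

This assumption is in force throughout. Both equations are then well posed, and we write $\rho_t=\Phi_t\rho_0$. Under the law $\Pb_\x$ of \eqref{eq:ps} started from $\x\in E_n$, the symbol $\rho_t$ always stands for $\Phi_t\pi(\x)$. A steady state $\nu$ is called \emph{stable} if, for each $\delta>0$, all solutions starting close enough to $\nu$ remain within distance $\delta$ of $\nu$ and converge to it. Its basin is the open set $B_\nu=\{\rho:\Phi_t\rho\to\nu\}$. Our first statement shows what holds without conditioning, and what cannot hold with it.

\begin{proposition}[Exponential horizons, and an obstruction]\label{prop:intro}\leavevmode
\begin{enumerate}
\item[(i)] Let $\nu$ be stable, $\Cc\subset B_\nu$ compact and $\delta>0$. There exists $c>0$ such that, for $n$ large and $\pi(\x)\in\Cc$,
\[
\Pb_\x\Big(\sup_{t\le e^{cn}}\W(\pi(\X_t),\rho_t)>\delta\Big)\le e^{-cn}.
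\]
\item[(ii)] Let $D$ be open and connected and contain two stable steady states $\nu\ne\nu'$. Let $\pi(\x_n)\to\nu$, $\pi(\x'_n)\to\nu'$ and $\delta=\W(\nu,\nu')/5$. For $n$ large, at least one $\x\in\{\x_n,\x_n'\}$ satisfies
\[
\sup_{t\ge0}\Pb_\x\big(\W(\pi(\X_t),\rho_t)>\delta\,\big|\,\tau_n>t\big)\ge\tfrac12 .
\]
\end{enumerate}
\end{proposition}

Some hypothesis must thus rule out a second trap in $D$. It is the only one we make on the domain.

\begin{assumption}\label{ass:2}
The steady state $\nu$ is stable, $D\subset\Pc$ is an open set containing $\nu$, and the set
\[
Z_D=\big\{\rho\in D\setminus B_\nu:\ \Phi_t\rho\in\overline D\text{ for all }t\ge1\big\}
\]
has empty interior.
\end{assumption}

This holds for $D=B_\nu$, and more generally as soon as $D\subset\overline{B_\nu}$, since then $Z_D\subset\partial B_\nu$. The initial conditions are taken in
\[
B^D_\nu=\{\rho\in B_\nu:\ \Phi_t\rho\in D\text{ for all }t\ge0\},
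\]
which is all of $B_\nu$ when $D=B_\nu$. We denote the killed semi-group and the conditioned law by
\[
M^n_tf(\x)=\E_\x\big(f(\X_t)\one_{\tau_n>t}\big),\qquad\nu^n_t=\mathcal L(\X_t\,|\,\tau_n>t).
\]
Note that $\nu^n_t$ is the law of the whole labelled configuration.

\begin{theorem}[Convergence to the QSD]\label{thm:qsd}
Under Assumption~\ref{ass:2}, for $n$ large there exist $b_n\ge0$ and a probability measure $\nu^n_\infty$ on $E_n$ with $\nu^n_\infty M^n_t=e^{-b_nt}\nu^n_\infty$, such that the following holds.

For each compact $\Cc\subset B_\nu^D$ there exists $c>0$ such that, for every $\varepsilon>0$, all $n$ large enough and all $\x$ with $\pi(\x)\in\Cc$,
\begin{gather}
b_n\le e^{-cn},\qquad\sup_{t\ge0}\big|e^{b_nt}\,\Pb_\x(\tau_n>t)-1\big|\le e^{-cn},\label{eq:explaw}\\
\dtv(\nu^n_t,\nu^n_\infty)\le\exp\big(-c\,n\,t\,e^{-\varepsilon n}\big)\qquad\text{for all }t\ge e^{\varepsilon n}.\label{eq:cvqsd}
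\end{gather}
\end{theorem}

\begin{theorem}[Uniform in time propagation of chaos]\label{thm:poc}
Under Assumption~\ref{ass:2}, let $\Cc\subset B^D_\nu$ be compact and $\delta>0$. There exists $c>0$ such that, for $n$ large and $\pi(\x)\in\Cc$,
\[
\sup_{t\ge0}\ \Pb_\x\big(\W(\pi(\X_t),\rho_t)>\delta\,\big|\,\tau_n>t\big)\le e^{-cn}.
\]
Moreover $\sup_{t\ge0}\E_\x\big(\W(\pi(\X_t),\rho_t)\,|\,\tau_n>t\big)\to0$ uniformly over such $\x$. In particular \eqref{eq:goal} holds for every Lipschitz function $f$.
\end{theorem}

Neither theorem requires a rate of attraction for $\nu$. To obtain rates we assume linear stability and some smoothness. Let $p_t$ be the semi-group of the diffusion on $\R^d$ with the frozen drift $F_\nu=F+K(\cdot,\nu)$.

\begin{assumption}\label{ass:3}\leavevmode
\begin{enumerate}
\item[(a)] $K(z,\mu)=A(z)\mu(v)$, where $v$ is a Lipschitz map from $\R^d$ to a separable Hilbert space $\Hs\neq\{0\}$, and $A$ is a $C^2$ map from $\R^d$ to the bounded operators $\Hs\to\R^d$, with $A,\nabla A,\nabla^2A$ bounded.
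\item[(b)] $F$ is $C^2$ and, for some continuous $w\ge0$, $\ \xi\cdot\nabla F\,\xi\le(L-w)|\xi|^2$ for all $\xi\in\R^d$, and $|\nabla^2F|\le L(1+w)$.
\item[(c)] The linearization of \eqref{eq:nl} at the steady state $\nu$, that is the semi-group defined on Lipschitz functions by
\begin{equation}\label{eq:S}
S_tf=p_tf+\int_0^tp_{t-s}\mathcal RS_sf\,ds,\qquad\mathcal Rf(y)=\int\nabla f(z)\cdot A(z)v(y)\,\nu(dz),
\end{equation}
satisfies $\|S_tf\|_\lip\le Ce^{-\lambda t}\|f\|_\lip$ for some $C,\lambda>0$.
\end{enumerate}
\end{assumption}

By Fourier inversion, (a) covers all convolution interactions whose kernel is a linear map plus a Schwartz or a smooth periodic vector field (the term linear in $z$ goes into $F$). The kernel need not be a gradient. Assumption~\ref{ass:3} implies that $\nu$ is stable, see Lemma~\ref{lem:nlstab}.

\begin{theorem}[Rates in the linearly stable case]\label{thm:rates}
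Under Assumptions~\ref{ass:2} and~\ref{ass:3}, let $\Cc\subset B_\nu^D$ be compact. There exist $c,C>0$ such that, for $n$ large, $\pi(\x)\in\Cc$, all $t\ge0$ and all $1$-Lipschitz $f$,
\begin{gather}
\dtv(\nu^n_t,\nu^n_\infty)\le Cne^{-ct}+e^{-cn},\label{eq:fast}\\
\Big|\E_\x\big(\pi(\X_t)(f)\,\big|\,\tau_n>t\big)-\rho_t(f)\Big|+\E_\x\Big(\big|\pi(\X_t)(f)-\rho_t(f)\big|^2\,\Big|\,\tau_n>t\Big)\le\frac Cn.\label{eq:weak}
\end{gather}
The term $e^{-cn}$ in \eqref{eq:fast} can be removed if no $\rho\in\overline D\setminus B_\nu$ satisfies $\Phi_t\rho\in\overline D$ for all $t\ge1$, in particular if $\overline D\subset B_\nu$.
\end{theorem}

We finally turn to the model singled out in \cite{JLB25}. Let $d=1$, $U(z)=(1-z^2)^2$, $\beta,\kappa>0$ and
\begin{equation}\label{eq:dw}
dX^i_t=-\beta U'(X^i_t)\,dt-\frac{\beta\kappa}n\sum_{j=1}^n(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t .
\end{equation}
The steady states are the measures $\nu_m\propto\exp(-\beta U(z)-\beta\kappa(z-m)^2/2)\,dz$ for which $m$ is a fixed point of $\Psi(m)=\nu_m(\id)$. The odd function $\Psi$ is concave on $\R_+$ by the GHS inequality \cite{EMN76}, and sublinear. The low temperature phase is $\Psi'(0)>1$. In this phase there are exactly three fixed points $-m_+,0,m_+$, and $\Psi'(m_+)<1$; see \cite{Daw83}.

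\begin{corollary}[The double well]\label{cor:dw}
Assume $\Psi'(0)>1$ and let $\nu=\nu_{m_+}$. Theorems~\ref{thm:qsd}, \ref{thm:poc} and~\ref{thm:rates} apply to \eqref{eq:dw} with $D=B_\nu$, and with $D=\{\rho:\rho(\id)>a\}$ for any $a\in(-m_+,m_+)$. For $a>0$, \eqref{eq:fast} holds without the term $e^{-cn}$.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item The domain need not be smooth or invariant under $\Phi_t$. It may contain unstable steady states and overlap other basins. The choice $a=0$ in Corollary~\ref{cor:dw} is the conditioning on a positive magnetization, with no safety margin.
\item The initial condition has to be restricted: a solution that leaves $\overline D$ cannot be approximated by a measure conditioned to lie in $D$. Random initial conditions are treated in Remark~\ref{rem:random}.
\item The bound \eqref{eq:weak} cannot be improved in general, since the mean square error is of order $1/n$ already for independent particles.
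\end{itemize}
\end{remark}

In the literature, the long-time behavior of metastable mean-field diffusions has been studied without conditioning. For gradient systems with quadratic interaction, Monmarch\'e \cite{Mon25} proves propagation of chaos up to nearly the mean exit time, and an exponential exit law up to polynomially small absolute errors. His proof uses a log-Sobolev inequality for a modified Gibbs measure. For gradient systems on the circle, Banerjee \cite{Ban26} identifies the exponential time scale at which propagation of chaos fails. Without gradient structure, Chan-Ashing and Cormier \cite{CC26} prove exponentially long confinement near a linearly stable steady state. Proposition~\ref{prop:intro}(i) is a variant of their result, and we only use it as a tool. Weak errors of order $1/n$ were derived from linear stability on the torus by Delarue and Tse \cite{DT25}.

Concerning QSDs, their concentration on attractors is known for small random perturbations of finite-dimensional dynamics \cite{FS14}. The separation between the time to reach the QSD and the time to die has been quantified for birth and death processes in \cite{CCM19} and for reversible chains in \cite{BG16}. To our knowledge, Theorems~\ref{thm:qsd}--\ref{thm:rates} are the first results of this type for mean-field diffusions, where the dimension grows with $n$ and the noise on each particle is not small.

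\subsection{Outline}

The proof of Theorem~\ref{thm:qsd} compares three times. Leaving a small neighbourhood $G_n$ of $\nu$ takes a time $e^{cn}$. We show that two other times are only $e^{o(n)}$: the time needed, from \emph{any} configuration, to either die or enter $G_n$, and the time needed to forget the starting point in $G_n$. Both bounds come from one estimate, Lemma~\ref{lem:cost}: moving the empirical measure by $\eta$ costs at most $C\eta n$ in relative entropy. A trap with empty interior can thus be escaped at cost $o(n)$, whatever the dynamics on it. At an intermediate time, $M^n$ is then exponentially close in operator norm to a projection of rank one, and perturbation theory controls all later times. In contrast with \cite{JLB25}, no Doob transform and no a priori estimate on the eigenfunction are needed.

For Theorem~\ref{thm:rates}, we couple two copies of the system by reflection, particle by particle, as in \cite{Ebe16,DEGZ20}. In those works the interaction is a small perturbation. Here it is not, and we control the difference of the two interaction fields with the linearized semi-group, in the mild form of \cite{Cor25,CC26}. The noise in this difference comes only from the pairs that are not yet coupled. The distance between the two configurations therefore contracts down to order one, where a Harris argument \cite{HM11} takes over.

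\paragraph{Future directions.} We do not identify the exponential order of $b_n$, nor the well that is selected when $D$ contains several. We also do not know whether the term $e^{-cn}$ in \eqref{eq:fast} can be removed for $D=B_\nu$ when the steady states on $\partial B_\nu$ are hyperbolic. Degenerate noise and periodic attractors are other natural next steps.

\paragraph{Organization of the paper.} Section~\ref{sec:inter} contains the proof of Proposition~\ref{prop:intro} and the two sub-exponential estimates. Theorems~\ref{thm:qsd}, \ref{thm:poc} and~\ref{thm:rates} are proved in Sections~\ref{sec:qsd}, \ref{sec:poc} and~\ref{sec:lin}, and Corollary~\ref{cor:dw} in Section~\ref{sec:dw}.

\paragraph{Notations.}
\begin{itemize}
\item For $\x\in E_n$, $|\x|$ is the Euclidean norm and $\|\x\|_1=\sum_i|x_i|$. We have $\W(\pi(\x),\pi(\y))\le\|\x-\y\|_1/n\le|\x-\y|/\sqrt n$, and the first inequality is an equality after a suitable relabelling of $\y$.
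\item $P_t$ is the semi-group of \eqref{eq:ps} without killing, and $M_t=M^n_t$. Both commute with relabellings.
\item $\|m\|$ is the total variation norm of a signed measure, $\dtv(\mu,\mu')=\frac12\|\mu-\mu'\|$, and $H(\mu|\mu')$ is the relative entropy. $\mathbf W$ is the Wasserstein distance on $E_n$ for the cost $\|\cdot\|_1$.
\item $B(\nu,r)$ is the open ball in $\Pc$, and $\Pc_R=\{\rho:\rho(|\cdot|^2)\le R\}$, a compact subset of $\Pc$.
\item The constants $c,C>0$ may change from line to line and never depend on $n$, $t$ or $\x$. We write $C_T$ for a dependence on a horizon $T$.
\end{itemize}

\section{Some intermediate results}\label{sec:inter}

\subsection{Results on the system without killing}

Let $\X,\Y$ solve \eqref{eq:ps} with the same Brownian motions, from $\x$ and $\y$. By Assumption~\ref{ass:1}, the distances $r_i=|X^i-Y^i|$ satisfy
\begin{equation}\label{eq:ri}
\dot r_i\le2Lr_i+\frac Ln\sum_jr_j-\ell r_i^{1+q}.
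\end{equation}
This, and the same coupling for \eqref{eq:nl}, yield
\begin{equation}\label{eq:lip}
\|\X_t-\Y_t\|_1\le e^{3Lt}\|\x-\y\|_1,\qquad\W(\Phi_t\rho,\Phi_t\rho')\le e^{3Lt}\W(\rho,\rho').
\end{equation}
In particular, if $\nu$ is stable, the convergence $\Phi_t\rho\to\nu$ is uniform on compact subsets of $B_\nu$.

The drift of \eqref{eq:ps} is also one-sided Lipschitz for $|\cdot|$, with constant $3L$. Adding to the Brownian path a function $h$ with $\int_0^T|\dot h|^2\le1$ thus moves $\X$ by at most $\sqrt{2T}e^{3LT}$ on $[0,T]$. By Gaussian concentration \cite{Led96}, any functional $\Theta$ of $(\X_t)_{t\le T}$ that is $n^{-1/2}$-Lipschitz for the norm $\sup_t|\X_t|$ satisfies
\begin{equation}\label{eq:conc}
\Pb_\x(\Theta>\E_\x\Theta+u)\le e^{-nu^2/C_T},\qquad u\ge0.
\end{equation}

\begin{lemma}\label{lem:mom}
There exist $R,C>0$ such that, for all $n$, $\x\in E_n$, $\rho\in\Pc$ and $t\ge1$,
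\[
\Phi_t\rho\in\Pc_{R/2},\qquad\E_\x|\X_t|^2\le Rn,\qquad\Pb_\x(\pi(\X_t)\notin\Pc_R)\le e^{-n},\qquad\E_\x\|\X_t\|_1^4\le Cn^4 .
\]
For $t\le1$ we have $\E_\x\|\X_t\|_1^4\le C(n+\|\x\|_1)^4$.
\end{lemma}

\begin{proof}
Assumption~\ref{ass:1} gives $z\cdot(F(z)+K(z,\mu))\le C(1+|z|^2+\mu(|\cdot|^2))-\ell|z|^{2+q}$. By It\^o's formula and Jensen's inequality, $y(t)=\E_\x|\X_t|^2/n$ satisfies $y'\le C(1+y)-2\ell y^{1+q/2}$. Hence $y(t)\le C$ for $t\ge1$ whatever $\x$, and for all $t$ if $\x=0$. The same computation applies to $\Phi_t\rho$ for compactly supported $\rho$, and the bound extends to $\Pc$ by \eqref{eq:lip}. The other bounds for $t\ge1$ follow from the Markov property at time $t-1$ and \eqref{eq:conc} with $\Theta=|\X_1|/\sqrt n$. For $t\le1$, compare with the solution started from $0$ by \eqref{eq:lip}, and use \eqref{eq:conc} again.
\end{proof}

The constant $R$ is fixed from now on.

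\begin{lemma}\label{lem:finite}
Let $\Cc\subset\Pc$ be compact, $T,\delta>0$ and $\Theta=\sup_{t\le T}\W(\pi(\X_t),\rho_t)$. Then $\E_\x\Theta\to0$ uniformly over $\pi(\x)\in\Cc$. Moreover there is $c>0$ such that $\Pb_\x(\Theta>\delta)\le e^{-cn}$ for $n$ large and $\pi(\x)\in\Cc$.
\end{lemma}

\begin{proof}
Set $u_n(\x)=\E_\x\Theta$. By symmetry and \eqref{eq:lip}, $|u_n(\x)-u_n(\y)|\le2e^{3LT}\W(\pi(\x),\pi(\y))$. Fix $\rho\in\Pc$ and let $\Y$ solve \eqref{eq:ps} with $\Y_0\sim\rho^{\otimes n}$. Let $\overline\Y$ consist of the independent solutions of \eqref{eq:nl} with the same initial values and Brownian motions. Gr\"onwall's lemma gives
\[
\sup_{t\le T}\W(\pi(\Y_t),\Phi_t\rho)\le C_T\sup_{t\le T}\W(\pi(\overline\Y_t),\Phi_t\rho).
\]
The right-hand side tends to $0$ in $L^1$ by the law of large numbers on path space, as $\E\sup_{t\le T}|\overline Y^1_t|<\infty$. With \eqref{eq:lip}, this gives $\E u_n(\Y_0)\to0$, so that $u_n(\x)\le2e^{3LT}\W(\pi(\x),\rho)+o(1)$ uniformly in $\x$. Covering $\Cc$ by finitely many small balls proves the first claim. The second follows from \eqref{eq:conc}.
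\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
\textbf{$\bullet$ Point (i).} Choose $r\le\delta/4$ such that the solutions starting in $\overline B(\nu,r)$ converge to $\nu$ and stay within $\delta/4$ of it. Let $\Cc'=\overline B(\nu,r)\cap\Pc_R$, and take $T\ge1$ such that $\W(\Phi_t\rho,\nu)\le r/2$ for $t\ge T$ and $\rho\in\Cc\cup\Cc'$. Call the interval $[kT,(k+1)T]$ \emph{good} if, on it, $\pi(\X_t)$ stays within $r/2$ of $\Phi_{t-kT}\pi(\X_{kT})$, and if $\pi(\X_{(k+1)T})\in\Pc_R$.

When $\pi(\X_{kT})\in\Cc\cup\Cc'$, the interval is good with conditional probability at least $1-e^{-c_1n}$, by Lemmas~\ref{lem:mom} and~\ref{lem:finite}, and then $\pi(\X_{(k+1)T})\in\Cc'$. As long as all intervals are good, $\W(\pi(\X_t),\rho_t)\le r+\delta/4\le\delta$. A union bound concludes, with $c=c_1/3$.

\textbf{$\bullet$ Point (ii).} The set $D$ is path connected. Hence there are $\eta>0$ and a chain $\nu=\rho^0,\dots,\rho^J=\nu'$ with steps at most $\eta$, at distance more than $4\eta$ from $D^c$. For $n$ large, pick $\y^j$ with $\W(\pi(\y^j),\rho^j)\le\eta/2$, $\y^0=\x_n$ and $\y^J=\x_n'$. Relabel them successively so that $\|\y^{j+1}-\y^j\|_1\le2\eta n$. The segments between them lie in $\pi^{-1}(D)$, so $\x_n$ and a relabelling of $\x_n'$ are in the same connected component of this open set.

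We now use the following result of \cite[Section~4]{CV23}. Consider a diffusion with locally Lipschitz drift and constant non-degenerate noise, killed outside a connected open set. If its generator $\mathcal A$ satisfies $\mathcal AV/V\to-\infty$ at infinity for some $C^2$ function $V\ge1$, then its conditioned law converges in total variation, as $t\to\infty$, to a limit that does not depend on the starting point. This applies to \eqref{eq:ps} with $V=1+|\x|^2$. The events $\{\W(\pi(\cdot),\nu)>2\delta\}$ and $\{\W(\pi(\cdot),\nu')>2\delta\}$ cover $E_n$, so one of them has limiting probability at least $1/2$. For $n$ large, $\Phi_t\pi(\x_n)$ and $\Phi_t\pi(\x'_n)$ stay within $\delta$ of $\nu$ and $\nu'$, which gives the claim.
\end{proof}

The next lemma is a log-Harnack inequality in which the cost is \emph{linear} in $\|\x-\y\|_1$.

\begin{lemma}\label{lem:cost}
There exists $C_H$ such that $H(P_t(\y,\cdot)|P_t(\x,\cdot))\le C_H\|\x-\y\|_1$ for all $n$, $\x,\y\in E_n$ and $t\ge1$. Consequently,
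\begin{gather}
1-\dtv(P_t(\x,\cdot),P_t(\y,\cdot))\ge\tfrac12e^{-C_H\|\x-\y\|_1},\label{eq:overlap}\\
P_t(\y,\Gamma)\ge\tfrac12\quad\Longrightarrow\quad P_t(\x,\Gamma)\ge\tfrac14e^{-2C_H\|\x-\y\|_1}\qquad\text{for Borel }\Gamma\subset E_n.\label{eq:transfer}
\end{gather}
\end{lemma}

\begin{proof}
We first recall the coupling of \cite{ATW06}. Drive $\X$ and $\Y$ by the same noise, and add to the equation of $\X$ a drift of norm $2e^{3Lt}|\x-\y|$ pointing towards $\Y$, until they meet. The quantity $e^{-3Lt}|\X_t-\Y_t|$ decreases at speed at least $2|\x-\y|$, so they meet by time $1/2$. Girsanov's theorem then gives $H(P_{1/2}(\y,\cdot)|P_{1/2}(\x,\cdot))\le C|\x-\y|^2$.

Now use the synchronous coupling on $[0,1/2]$. By \eqref{eq:ri}, $r=\max_ir_i$ satisfies $\dot r\le3Lr-\ell r^{1+q}$, so $r(1/2)\le C$ whatever $\x$ and $\y$. Thus
\[
|\X_{1/2}-\Y_{1/2}|^2\le C\|\X_{1/2}-\Y_{1/2}\|_1\le C\|\x-\y\|_1 .
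\]
The joint convexity of $H$ gives the result for $t=1$, and $H$ is non-increasing in $t$. Finally, \eqref{eq:overlap} is the Bretagnolle--Huber inequality $1-\dtv\ge\frac12e^{-H}$, and \eqref{eq:transfer} follows from $H(\mu|\mu')\ge\mu(\Gamma)\ln(1/\mu'(\Gamma))-\ln2$.
\end{proof}

\subsection{Two sub-exponential estimates}\label{sec:subexp}

We now work under Assumption~\ref{ass:2}. Fix $r_0\in(0,1]$ such that $\overline B(\nu,r_0)\subset B^D_\nu$; any smaller value is also admissible. Set
\[
\mathcal G=\overline B(\nu,r_0)\cap\Pc_R,\qquad G_n=\pi^{-1}(\mathcal G)\subset E_n,\qquad\sigma_n=\inf\{t\ge0:\X_t\in G_n\}.
\]
Since $\nu\in\Pc_{R/2}$, the closed set $G_n$ is not empty for $n$ large. Fix also a compact $\Cc\subset B^D_\nu$, enlarged so as to contain $\mathcal G$. The solutions issued from $\Cc$, together with $\nu$, form a compact subset of $D$, so they stay at a positive distance from $D^c$. Proposition~\ref{prop:intro}(i) and Lemma~\ref{lem:mom} then provide $c_0>0$ and $T_0\ge1$ such that, for $n$ large and $\pi(\x)\in\Cc$,
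\begin{equation}\label{eq:trap}
\Pb_\x(\tau_n\le e^{c_0n})\le e^{-c_0n},\qquad\Pb_\x(\X_t\notin G_n)\le e^{-c_0n}\quad\text{for }T_0\le t\le e^{c_0n}.
\end{equation}
The first estimate says that no other part of $D$ holds the system for an exponential time.

\begin{lemma}\label{lem:return}
For every $\varepsilon>0$ there exists $T$ such that, for $n$ large and all $t\ge0$,
\[
\sup_{\x\in E_n}\Pb_\x(\tau_n\wedge\sigma_n>t)\le(1-e^{-\varepsilon n})^{\lfloor t/T\rfloor}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal O=B(\nu,r_0)\cup(\Pc\setminus\overline D)$, an open set. If $\pi(\X_t)\in\mathcal O\cap\Pc_R$, then $\tau_n\wedge\sigma_n\le t$. Let $\eta>0$. Since $D\setminus Z_D$ is dense in $D$ and $\Pc_R$ is compact, there are $\rho^1,\dots,\rho^J\in D\setminus Z_D$ such that the balls $B(\rho^j,\eta)$ cover $D\cap\Pc_R$. By definition of $Z_D$, there are times $t_j\ge1$ with $\Phi_{t_j}\rho^j\in\mathcal O$. Choose $\y^j_n\in E_n$ with $\pi(\y^j_n)\to\rho^j$. By \eqref{eq:lip} and Lemmas~\ref{lem:mom} and~\ref{lem:finite}, for $n$ large,
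\[
\Pb_{\y_n^j}\big(\pi(\X_{t_j})\in\mathcal O\cap\Pc_R\big)\ge\tfrac12 .
\]
This probability is not affected by a relabelling. If $\pi(\x)\in D\cap\Pc_R$, we can choose $j$ and a relabelling such that $\|\x-\y^j_n\|_1\le2\eta n$. Then \eqref{eq:transfer} yields
\[
\Pb_\x(\tau_n\wedge\sigma_n\le t_j)\ge\tfrac14e^{-4C_H\eta n}.
\]
From an arbitrary $\x$, we have $\pi(\X_1)\in\Pc_R$ with probability at least $1/2$, and $\tau_n\le1$ if $\pi(\X_1)\notin D$. With $T=1+\max_jt_j$ and $\eta=\varepsilon/(5C_H)$, we obtain $\Pb_\x(\tau_n\wedge\sigma_n\le T)\ge e^{-\varepsilon n}$ for all $\x$ and $n$ large. The Markov property concludes.
\end{proof}

The second estimate concerns the non-increasing function
\[
\Delta_n(t)=\sup_{\x,\y\in G_n}\dtv\big(P_t(\x,\cdot),P_t(\y,\cdot)\big).
\]
For any steady state $\nu$, the frozen drift $F_\nu$ is one-sided Lipschitz and strictly contracting at large distances. By \cite[Corollary~2]{Ebe16}, there are $C,\lambda_0>0$ such that
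\begin{equation}\label{eq:frozen}
\W\big(p_t(z,\cdot),p_t(z',\cdot)\big)\le Ce^{-\lambda_0t}|z-z'|,\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem:mix}
For every $\varepsilon>0$ there exists $T$ such that, for $n$ large and all $t\ge0$,
\[
\Delta_n(t)\le(1-e^{-\varepsilon n})^{\lfloor t/T\rfloor}+2e^{-(c_0-\varepsilon)n}.
\]
\end{lemma}

\begin{proof}
\textbf{$\bullet$ One attempt.} Let $\eta>0$, $\x\in G_n$ and $t\ge T_0$. Let $\widehat\X$ start from $\X_t$ at time $t$ and follow the drift $F_\nu$ in each coordinate, with the same Brownian motions as $\X$. The measure $\nu$ is invariant for $p_t$. By \eqref{eq:frozen} and Lemma~\ref{lem:mom}, we can thus choose $S$, depending only on $\eta$, such that $\mathbf W(\mathcal L(\widehat\X_{t+S}),\nu^{\otimes n})\le\eta n$. Gr\"onwall's lemma gives
\[
\E_\x\|\X_{t+S}-\widehat\X_{t+S}\|_1\le nLe^{2LS}\int_t^{t+S}\E_\x\W(\pi(\X_s),\nu)\,ds .
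\]
By the uniform attraction of $\mathcal G$ and Lemma~\ref{lem:finite}, this is at most $\eta n$ if we take first $t$ and then $n$ large, uniformly in $\x\in G_n$.

Two copies started in $G_n$ can therefore be coupled so that $\E\|\X_{t+S}-\Y_{t+S}\|_1\le4\eta n$. Let $T=t+S+1$. The convexity of $\dtv$, \eqref{eq:overlap} and Jensen's inequality give $1-\Delta_n(T)\ge\frac12e^{-4C_H\eta n}$. For $\eta=\varepsilon/(5C_H)$ and $n$ large, this is at least $e^{-\varepsilon n}$.

\textbf{$\bullet$ Iteration.} For $\x,\y\in G_n$, let $m^\pm$ be the positive and negative parts of $m=P_T(\x,\cdot)-P_T(\y,\cdot)$. Their common mass is at most $\Delta_n(T)$, and $m^\pm(G_n^c)\le e^{-c_0n}$ by \eqref{eq:trap}. Writing $m$ as a mixture of differences of Dirac masses, we get
\[
\Delta_n(s+T)\le\Delta_n(T)\Delta_n(s)+2e^{-c_0n},\qquad s\ge0.
\]
The result follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:qsd}}\label{sec:qsd}

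\subsection{The killed semi-group is almost of rank one}

We state the main step for a general time scale, as it is used twice.

\begin{proposition}\label{prop:rank}
Let $T_0\le s_n\le e^{c_0n}/3$ and $\delta_n\ge e^{-c_0n}$, with $\delta_n\to0$. Assume that, for $n$ large,
\begin{equation}\label{eq:hyp}
\sup_{\x\in E_n}\Pb_\x(\tau_n\wedge\sigma_n>s_n)\le\delta_n,\qquad\Delta_n(s_n)\le\delta_n,
\end{equation}
and set $t_n=3s_n$. For $n$ large, there exist $b_n\in[0,C\delta_n/t_n]$, a function $0\le h_n\le1+C\delta_n$ and a probability measure $\nu_\infty^n$ such that $\nu^n_\infty M_t=e^{-b_nt}\nu^n_\infty$, $\ \nu^n_\infty(G_n)\ge1-C\delta_n$, and
\begin{equation}\label{eq:spec}
\sup_{\x\in E_n}\big\|e^{b_nt}M_t(\x,\cdot)-h_n(\x)\nu^n_\infty\big\|\le(C\delta_n)^{\lfloor t/t_n\rfloor},\qquad t\ge t_n.
\end{equation}
Moreover, if $\pi(\x)\in\Cc$, then
\begin{equation}\label{eq:conseq}
\sup_{t\ge0}\big|e^{b_nt}\Pb_\x(\tau_n>t)-1\big|\le C\delta_n,\qquad\dtv(\nu^n_t,\nu^n_\infty)\le(C\delta_n)^{\lfloor t/t_n\rfloor}\quad\text{for }t\ge t_n .
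\end{equation}
\end{proposition}

\begin{proof}
\textbf{$\bullet$ A rank-one approximation.} Fix $\x_0\in G_n$ and set
\[
\omega=P_{s_n}(\x_0,\cdot),\qquad g(\x)=\Pb_\x(\sigma_n\le s_n,\ \sigma_n<\tau_n).
\]
Then $g=1$ on $G_n$, and $\omega(g)\ge1-\delta_n$ by \eqref{eq:trap}. Let $\z\in G_n$ and $t\in[2s_n,3s_n]$. By \eqref{eq:trap}, the process started from $\z$ is in $G_n$ at time $t-s_n$, except with probability $\delta_n$. Hence $\|P_t(\z,\cdot)-\omega\|\le2\delta_n+2\Delta_n(s_n)$, and $\|M_t(\z,\cdot)-\omega\|\le5\delta_n$ by \eqref{eq:trap} again.

For an arbitrary $\x$, a trajectory alive at time $t_n$ satisfies either $\sigma_n\le s_n$ or $\tau_n\wedge\sigma_n>s_n$. The strong Markov property at $\sigma_n$ and \eqref{eq:hyp} give
\begin{equation}\label{eq:rank1}
\sup_{\x\in E_n}\|M_{t_n}(\x,\cdot)-g(\x)\omega\|\le6\delta_n.
\end{equation}

\textbf{$\bullet$ The spectrum.} We work on the Banach space of bounded Borel functions. Let $M=M_{t_n}$, and let $\Pi$ be the rank-one projection $\Pi f=g\,\omega(f)/\omega(g)$. For $n$ large, $\|\Pi\|\le1+2\delta_n\le2$ and $\|M-\Pi\|\le8\delta_n$. For $\zeta\in\mathbb C$, write $d(\zeta)=\min(|\zeta|,|\zeta-1|)$. We have
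\[
(\zeta-\Pi)^{-1}=\frac{\Pi}{\zeta-1}+\frac{I-\Pi}\zeta,\qquad\|(\zeta-\Pi)^{-1}\|\le\frac5{d(\zeta)}.
\]
By a Neumann series, $\zeta-M$ is invertible as soon as $d(\zeta)\ge80\delta_n$, and then $\|(\zeta-M)^{-1}\|\le10/d(\zeta)$.

Let $\Pi'$ be the Riesz projection of $M$ for the circle $|\zeta-1|=1/2$. The resolvent identity gives $\|\Pi'-\Pi\|\le C\delta_n<1$, so $\Pi'$ has rank one. It corresponds to a simple eigenvalue $\theta$, which is therefore real, and $1-80\delta_n\le\theta\le1$. The rest of the spectrum lies inside the circle $|\zeta|=80\delta_n$. Integrating $\zeta^k(\zeta-M)^{-1}$ over this circle, we get
\begin{equation}\label{eq:powers}
\|M^k-\theta^k\Pi'\|\le10\,(80\delta_n)^k,\qquad k\ge1.
\end{equation}
Thus $\Pi'$ is a norm limit of non-negative kernels. Being of rank one, it reads $\Pi'f=h_n\,\nu^n_\infty(f)$, with $\nu^n_\infty$ a probability measure and $0\le h_n\le\|\Pi'\|\le1+C\delta_n$.

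\textbf{$\bullet$ Continuous time.} Each $M_s$ commutes with $\Pi'$, so $M_s\Pi'=\Pi'M_s=\gamma(s)\Pi'$, where $\gamma(s)=\nu^n_\infty(M_s1)$. The function $\gamma$ is multiplicative and non-increasing, with $\gamma(t_n)=\theta$. Hence $\gamma(s)=e^{-b_ns}$ with $0\le b_nt_n\le C\delta_n$, and $\nu^n_\infty$ is a QSD. For $t=kt_n+s$ with $0\le s<t_n$,
\[
e^{b_nt}M_t-\Pi'=e^{b_ns}M_s(\theta^{-k}M^k-\Pi'),
\]
and \eqref{eq:spec} follows from \eqref{eq:powers}.

Finally, let $\pi(\x)\in\Cc$. Combining \eqref{eq:spec} at $t=t_n$ with \eqref{eq:trap} gives $|h_n(\x)-1|\le C\delta_n$ and $\nu^n_\infty(G_n)\ge1-C\delta_n$. The first bound of \eqref{eq:conseq} follows from \eqref{eq:trap} for $t\le t_n$, and from \eqref{eq:spec} for $t\ge t_n$. The second is obtained by normalizing \eqref{eq:spec}.
\end{proof}

By \eqref{eq:spec}, $e^{b_nt}M_t$ has a non-zero limit as $t\to\infty$. This characterizes $b_n$, $h_n$ and $\nu^n_\infty$, which therefore do not depend on $r_0$, $\Cc$, $s_n$ or $\delta_n$. It also shows that $\nu^n_\infty$ is the only QSD that charges $G_n$, and that, for $n$ large,
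\begin{equation}\label{eq:upper}
\Pb_\x(\tau_n>t)\le2e^{-b_nt}\qquad\text{for all }\x\in E_n,\ t\ge0.
\end{equation}

\subsection{Choice of the time scale}

\begin{proof}[Proof of Theorem~\ref{thm:qsd}]
It suffices to treat $\varepsilon<c_0/2$, since \eqref{eq:cvqsd} becomes weaker as $\varepsilon$ increases. Take $t_n=3s_n=e^{\varepsilon n}$ and $\delta_n=e^{-c_0n/2}$. Lemmas~\ref{lem:return} and~\ref{lem:mix}, applied with $\varepsilon/2$, show that \eqref{eq:hyp} holds for $n$ large. Proposition~\ref{prop:rank} then gives \eqref{eq:explaw} and \eqref{eq:cvqsd} with $c=c_0/6$, using $\lfloor u\rfloor\ge u/2$ for $u\ge1$.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}

Let $\varepsilon<c_0/2$, $t_n=e^{\varepsilon n}$ and $\pi(\x)\in\Cc$. For $t\le t_n$, we have $\dtv(\nu^n_t,P_t(\x,\cdot))\le\Pb_\x(\tau_n\le t)\le e^{-c_0n}$. For $t\ge t_n$, both $\nu^n_t$ and $\nu^n_{t_n}$ are exponentially close to $\nu^n_\infty$. Hence, for $n$ large,
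\begin{equation}\label{eq:key}
\sup_{t\ge0}\dtv\big(\nu^n_t,P_{t\wedge t_n}(\x,\cdot)\big)\le e^{-cn}.
\end{equation}
In words, the conditioned system at any time looks like the free system at a sub-exponential time. We also have
\begin{equation}\label{eq:condmom}
\sup_{t\ge0}\E_\x\big(\|\X_t\|_1^4\,\big|\,\tau_n>t\big)\le Cn^4 .
\end{equation}
For $t\le1$ this follows from Lemma~\ref{lem:mom} and \eqref{eq:trap}. For $t\ge1$, the Markov property and Lemma~\ref{lem:mom} give $\E_\x(\|\X_t\|_1^4\one_{\tau_n>t})\le Cn^4\,\Pb_\x(\tau_n>t-1)$, and we conclude with \eqref{eq:explaw}.

\begin{proof}[Proof of Theorem~\ref{thm:poc}]
Apply Proposition~\ref{prop:intro}(i) with $\delta/2$, and choose $\varepsilon$ smaller than the resulting exponent. For $n$ large, $\W(\rho_t,\rho_{t\wedge t_n})\le\delta/2$ for all $t$, by the uniform attraction of $\Cc$. By \eqref{eq:key},
\[
\Pb_\x\big(\W(\pi(\X_t),\rho_t)>\delta\,\big|\,\tau_n>t\big)\le e^{-cn}+\Pb_\x\big(\W(\pi(\X_{t\wedge t_n}),\rho_{t\wedge t_n})>\delta/2\big),
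\]
and the last term is exponentially small. The convergence of the expectation follows from \eqref{eq:condmom} and the Cauchy--Schwarz inequality, the first moments of $\rho_t$ being uniformly bounded.
\end{proof}

\begin{remark}\label{rem:random}
Suppose that $\X_0$ is random and that $\pi(\X_0)\to\rho_0\in B^D_\nu$ in probability, for instance $\X_0\sim\rho_0^{\otimes n}$. By \eqref{eq:lip} and stability, $\sup_t\W(\Phi_t\rho,\Phi_t\rho_0)\to0$ as $\rho\to\rho_0$. In particular $B_\nu^D$ is open. By tightness, for any $\eta\in(0,\frac12)$, there is then a compact subset $\Cc$ of an arbitrarily small ball around $\rho_0$ with $\Pb(\pi(\X_0)\notin\Cc)\le\eta$ for $n$ large. By \eqref{eq:upper} and \eqref{eq:explaw}, $\Pb(\pi(\X_0)\notin\Cc\,|\,\tau_n>t)\le8\eta$ for all $t$. Theorem~\ref{thm:poc} thus gives, for every $\delta>0$,
\[
\sup_{t\ge0}\Pb\big(\W(\pi(\X_t),\Phi_t\rho_0)>\delta\,\big|\,\tau_n>t\big)\xrightarrow[n\to\infty]{}0 .
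\]
\end{remark}

\section{The linearly stable case}\label{sec:lin}

Assumption~\ref{ass:3} holds throughout this section. We write $k(t)=(1+t^{-1/2})e^{-\lambda t}$, an integrable function. For a signed measure $m$ of zero mass, we set $\|m\|_*=\sup\{m(f):\|f\|_\lip\le1\}$.

\subsection{The linearized semi-group}

\begin{lemma}\label{lem:hess}
For $t>0$ and $f$ Lipschitz, $\|\nabla S_tf\|_\infty+\|\nabla^2S_tf\|_\infty\le Ck(t)\|f\|_\lip$.
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq:hessp}
\|\nabla^2p_tf\|_\infty\le Ct^{-1/2}\|f\|_\lip,\qquad0<t\le1 .
\end{equation}
Indeed $\mathcal R$ is bounded for $\|\cdot\|_\lip$, so \eqref{eq:S} then gives the lemma for $t\le1$, and $S_t=S_1S_{t-1}$ gives it for $t\ge1$.

By approximation we may take $f$ smooth. The drift $F_\nu$ satisfies Assumption~\ref{ass:3}(b) with a larger $L$. Let $Z$ be the frozen diffusion started from $z$, and $J_{s,t}$ the derivative of its flow. Then $|J_{s,t}|\le\exp\int_s^t(L-w(Z_r))\,dr$. The second derivative of the flow is $J'_t=\int_0^tJ_{s,t}\nabla^2F_\nu(Z_s)(J_{0,s}\cdot,J_{0,s}\cdot)\,ds$, so that, for $t\le1$,
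\[
|J'_t|\le C\int_0^t\big(1+w(Z_s)\big)e^{-\int_0^sw(Z_r)dr}\,ds\le C .
\]
The Bismut formula \cite{EL94} reads $\nabla p_tf(z)\cdot\xi=\frac1{\sqrt2\,t}\E\big(f(Z_t)\int_0^tJ_{0,s}\xi\cdot dB_s\big)$. Since $J$ and $J'$ are bounded, we may differentiate it:
\[
\nabla^2p_tf(z)(\xi,\xi')=\frac1{\sqrt2\,t}\E\Big(\nabla f(Z_t)\cdot J_{0,t}\xi'\int_0^tJ_{0,s}\xi\cdot dB_s+\big(f(Z_t)-p_tf(z)\big)\int_0^tJ'_s(\xi,\xi')\cdot dB_s\Big).
\]
We subtracted $p_tf(z)$ because the last integral is centered. By the Gaussian Poincar\'e inequality, $\mathrm{Var}f(Z_t)\le Ct\|f\|_\lip^2$. The Cauchy--Schwarz inequality now gives \eqref{eq:hessp}.
\end{proof}

We let $S_t$ act coordinatewise on $\Hs$-valued Lipschitz functions. Testing against unit vectors shows that Lemma~\ref{lem:hess} remains true in operator norm. As gradients have rank at most $d$, their Hilbert--Schmidt norms obey the same bounds. For $\varphi$ real or $\Hs$-valued, set
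\[
Q(m,m';\varphi)=\int\nabla\varphi(z)A(z)\,m'(v)\ m(dz).
\]
If $m$ and $m'$ have zero mass, Lemma~\ref{lem:hess} gives
\begin{equation}\label{eq:Q}
|Q(m,m';S_tf)|\le Ck(t)\|f\|_\lip\|m\|_*\,|m'(v)|,\qquad|m'(v)|\le C\|m'\|_*.
\end{equation}

By interior parabolic regularity, $S_tf$ is a classical solution of $\partial_t\varphi=\Delta\varphi+F_\nu\cdot\nabla\varphi+\mathcal R\varphi$ for $t>0$. Apply It\^o's formula to $S_{t-s}f(X^i_s)$ and average over $i$. Using $\mu(\mathcal R\varphi)=Q(\nu,\mu;\varphi)$, we find that $\mu_s=\pi(\X_s)$ produces the drift $Q(\mu_s-\nu,\mu_s-\nu;S_{t-s}f)-Q(\nu,\nu;S_{t-s}f)$. Subtracting the same identity for the stationary solution, we obtain the mild formula (compare \cite{CC26})
\begin{equation}\label{eq:mild}
(\mu_t-\nu)(f)=(\mu_0-\nu)(S_tf)+\int_0^tQ(\mu_s-\nu,\mu_s-\nu;S_{t-s}f)\,ds+N_t(f),
\end{equation}
where
\begin{equation}\label{eq:N}
N_t(f)=\frac{\sqrt2}n\sum_{i=1}^n\int_0^t\nabla S_{t-s}f(X^i_s)\,dB^i_s,\qquad\E|N_t(f)|^2\le\frac Cn\|f\|_\lip^2 .
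\end{equation}
Solutions of \eqref{eq:nl} satisfy \eqref{eq:mild} with $N=0$. For two such evolutions $\mu,\mu'$, with $m=\mu-\mu'$, the difference of the quadratic terms is
\begin{equation}\label{eq:diffQ}
Q(\mu-\nu,m;\varphi)+Q(m,\mu'-\nu;\varphi).
\end{equation}

\begin{lemma}\label{lem:nlstab}
For $\rho$ close enough to $\nu$, $\ \W(\Phi_t\rho,\nu)\le Ce^{-\lambda t/2}\W(\rho,\nu)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mild} and \eqref{eq:Q}, the continuous function $y(t)=\sup_{s\le t}e^{\lambda s/2}\W(\Phi_s\rho,\nu)$ satisfies $y(t)\le Cy(0)+Cy(t)^2$. If $y(0)$ is small, this forces $y\le2Cy(0)$.
\end{proof}

\subsection{Contraction inside the well}

\begin{lemma}\label{lem:coupling}
One can choose $T\ge1$, $r_0$ and $C_0>0$ such that, for $n$ large and $\x,\y\in G_n$,
\[
\mathbf W\big(P_T(\x,\cdot),P_T(\y,\cdot)\big)\le\tfrac12\|\x-\y\|_1+C_0,\qquad\Pb_\x(\X_T\notin G_n)\le e^{-cn}.
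\]
\end{lemma}

\begin{proof}
We will choose first $T$ large, then $r_0$ small, then $n$ large. In this proof $C$ and $C_T$ do not depend on $r_0$. The second claim follows from Lemmas~\ref{lem:nlstab}, \ref{lem:mom} and~\ref{lem:finite} as soon as $T$ is large, independently of $r_0$.

\textbf{$\bullet$ The coupling.} Let $\alpha:\R_+\to[0,1]$ vanish on $[0,\frac1{2n}]$ and equal $1$ on $[\frac1n,\infty)$, with $\alpha$ and $\sqrt{1-\alpha^2}$ Lipschitz. Write $r_i=|X^i-Y^i|$, $e_i=(X^i-Y^i)/r_i$ and $\alpha_i=\alpha(r_i)$. Given independent Brownian motions $B^i,\widetilde B^i$, we drive $X^i$ and $Y^i$ respectively by
\[
\alpha_i\,dB^i+\sqrt{1-\alpha_i^2}\,d\widetilde B^i\qquad\text{and}\qquad\alpha_i(I-2e_ie_i^{T})\,dB^i+\sqrt{1-\alpha_i^2}\,d\widetilde B^i .
\]
By L\'evy's characterization, $\X$ and $\Y$ both solve \eqref{eq:ps}. Set $m_t=\pi(\X_t)-\pi(\Y_t)$ and
\[
\bar r_t=\frac1n\sum_ir_i(t),\qquad u_t=\E\bar r_t,\qquad a_t=\frac1n\sum_i\E\alpha_i(t)^2,\qquad z_t=m_t(v).
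\]
We have $\|m_t\|_*\le\bar r_t$, hence $|z_t|\le C\bar r_t$.

\textbf{$\bullet$ The particles, given the field.} Let $r_*\ge1$ be such that $2L-\ell r^q\le-1$ for $r\ge r_*$. Put $\gamma=Lr_*+1$ and
\[
\psi(r)=e^{-\gamma r_*}r+\frac{1-e^{-\gamma r}}\gamma .
\]
Then $e^{-\gamma r_*}\le\psi'\le2$. The quantity $4\psi''(r)+(2L-\ell r^q)r\psi'(r)$ is at most $-4e^{-\gamma r_*}$ for $r\le r_*$, and at most $-e^{-\gamma r_*}r$ for $r\ge r_*$. It is therefore bounded by $-c(1+r)$. Since $\psi''\le-c$ on $[0,1]$, we deduce that, for all $r\ge0$,
\[
4\alpha(r)^2\psi''(r)+(2L-\ell r^q)r\psi'(r)\le-c\big(r+\alpha(r)^2\big)+\frac Cn .
\]
The noise in $X^i-Y^i$ is $2\sqrt2\,\alpha_ie_i(e_i\cdot dB^i)$. It is radial and vanishes near the origin, so It\^o's formula applies to $\psi(r_i)$ without local time. The radial part of the drift is at most $(2L-\ell r_i^q)r_i+C|z_t|$. Thus
\[
d\psi(r_i)\le\Big(-c(r_i+\alpha_i^2)+\frac Cn+C|z_t|\Big)dt+2\sqrt2\,\alpha_i\psi'(r_i)\,e_i\cdot dB^i .
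\]
We average over $i$ and take expectations. As $\psi(r)$ is comparable to $r$ and $|z_t|\le C\bar r_t$, Gr\"onwall's lemma gives the two bounds
\begin{gather}
\sup_{t\le T}u_t+\int_0^Ta_t\,dt\le C_T\Big(u_0+\frac1n\Big),\label{eq:apriori}\\
u_T\le Ce^{-cT}u_0+\frac Cn+C\int_0^Te^{-c(T-t)}\,\E|z_t|\,dt.\label{eq:uT}
\end{gather}

\textbf{$\bullet$ The field.} Let $t\le T$ and $\varphi_s=S_{t-s}v$. Subtract the formulas \eqref{eq:mild} for $\X$ and $\Y$ with $f=v$, and denote by $N$ the difference of the two stochastic integrals. By \eqref{eq:diffQ} and \eqref{eq:Q},
\[
|z_t|\le Ce^{-\lambda t}u_0+C\int_0^tk(t-s)\,\bar r_s\big(\W(\pi(\X_s),\nu)+\W(\pi(\Y_s),\nu)\big)\,ds+|N|.
\]
By Lemmas~\ref{lem:nlstab} and~\ref{lem:finite}, the sum of the two distances is at most $Cr_0$ on $[0,T]$, outside an event of exponentially small probability. By Lemma~\ref{lem:mom} and H\"older's inequality, this event contributes at most $1/n$ to the expectation for $n$ large.

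The contribution of the $i$-th pair to the quadratic variation of $N$ has a density bounded by
\[
\frac C{n^2}\Big(\alpha_i^2\|\nabla\varphi_s\|_\infty^2+|\nabla\varphi_s(X^i)-\nabla\varphi_s(Y^i)|^2\Big)\le\frac C{n^2}\big(\alpha_i^2+k(t-s)\,r_i\big).
\]
Here we used $\|\nabla\varphi_s\|_\infty\le C$ and $|\nabla\varphi_s(X^i)-\nabla\varphi_s(Y^i)|^2\le2\|\nabla\varphi_s\|_\infty\|\nabla^2\varphi_s\|_\infty r_i$. By \eqref{eq:apriori}, $\E|N|^2\le C_T(u_0+1/n)/n$. Using $\sqrt{u/n}\le r_0u+1/(r_0n)$, and \eqref{eq:apriori} once more, we get
\[
\E|z_t|\le\big(Ce^{-\lambda t}+C_Tr_0\big)u_0+\frac{C_T}{r_0n}.
\]

\textbf{$\bullet$ Conclusion.} Inserting this in \eqref{eq:uT} gives
\[
u_T\le\big(C(1+T)e^{-\min(c,\lambda)T}+C_Tr_0\big)u_0+\frac{C_T}{r_0n}.
\]
Choose $T$ and then $r_0$ so that the factor in front of $u_0$ is at most $1/2$, and multiply by $n$.
\end{proof}

From now on $r_0$ is the value given by Lemma~\ref{lem:coupling}.

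\begin{lemma}\label{lem:fastmix}
For $n$ large and all $t\ge0$, $\ \Delta_n(t)\le Cne^{-ct}+e^{-cn}$.
\end{lemma}

\begin{proof}
We adapt the argument of \cite{HM11}. Let $p=\frac12e^{-4C_HC_0}$ and $a=p/(2C_0)$. On signed measures of zero mass on $E_n$, consider the norm $\mathsf N(m)=\frac12\|m\|+a\mathbf W(m^+,m^-)$. Let $\x\ne\y$ be in $G_n$ and $s=\|\x-\y\|_1$. By \eqref{eq:overlap} and Lemma~\ref{lem:coupling},
\[
\mathsf N\big((\delta_\x-\delta_\y)P_T\big)\le1-\tfrac12e^{-C_Hs}+a\big(\tfrac s2+C_0\big).
\]
If $s\le4C_0$ this is at most $1-\frac p2+\frac{as}2$, and if $s\ge4C_0$ it is at most $1+\frac34as$. In both cases it is at most $\vartheta(1+as)$, for some $\vartheta<1$ independent of $n$. For arbitrary $\x,\y$, the left-hand side is at most $C(1+s)$ by \eqref{eq:lip}.

Now let $\x,\y\in G_n$ and $m_j=(\delta_\x-\delta_\y)P_{jT}$. Let $\Gamma$ be an optimal transport plan between $m_j^+$ and $m_j^-$, so that $\mathsf N(m_j)=\int(1+a\|\z-\z'\|_1)\,d\Gamma$. Its marginals are dominated by $P_{jT}(\x,\cdot)$ and $P_{jT}(\y,\cdot)$. Hence $\Gamma$ gives mass at most $2je^{-cn}$ to the complement of $G_n\times G_n$, and $\int\|\z-\z'\|_1^2\,d\Gamma\le Cn^2$ by Lemma~\ref{lem:mom}. By convexity of $\mathsf N$ and the Cauchy--Schwarz inequality,
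\[
\mathsf N(m_{j+1})\le\vartheta\,\mathsf N(m_j)+Cn\sqrt j\,e^{-cn/2}.
\]
As $\mathsf N(m_0)\le Cn$, we obtain $\Delta_n(jT)\le Cn\vartheta^j+e^{-cn/3}$ for $j\le n$ and $n$ large. The result follows because $\Delta_n$ is non-increasing.
\end{proof}

\subsection{The weak error without killing}

\begin{lemma}\label{lem:weak}
Let $\Cc\subset B_\nu$ be compact and $m_t=\pi(\X_t)-\rho_t$. There exist $c,C>0$ such that, for $n$ large, $\pi(\x)\in\Cc$, $t\le e^{cn}$ and $\|f\|_\lip\le1$,
\[
|\E_\x m_t(f)|+\E_\x|m_t(f)|^2\le\frac Cn .
\]
\end{lemma}

\begin{proof}
Write $w_s=\W(\rho_s,\nu)$, which is bounded and tends to $0$, uniformly over $\Cc$. We use twice the following fact. Let $y\ge0$ be bounded on an interval $[0,t_*]$, and suppose that
\begin{equation}\label{eq:gron}
y(t)\le\gamma+C_1\int_0^tk(t-s)(\eta+w_s)\,y(s)\,ds,\qquad\text{with }4\eta C_1\int_0^\infty k\le1 .
\end{equation}
Then $\sup y\le C\gamma$, with $C$ independent of $t_*$. Indeed, take $T_1$ such that $w_s\le\eta$ for $s\ge T_1$. Gr\"onwall's lemma for integrable kernels gives $y\le C\gamma$ on $[0,T_1]$, and then $\sup y\le C\gamma+\frac12\sup y$.

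Since $m_0=0$, \eqref{eq:mild} and \eqref{eq:diffQ} give
\begin{equation}\label{eq:m}
m_t(f)=\int_0^t\Big(Q(\pi(\X_s)-\nu,m_s;S_{t-s}f)+Q(m_s,\rho_s-\nu;S_{t-s}f)\Big)ds+N_t(f).
\end{equation}

\textbf{$\bullet$ Fluctuations.} Let $\zeta=\inf\{t:\|m_t\|_*>\eta\}$. Let $y(t)\le\eta$ be the supremum of $\|m_t(f)\one_{t<\zeta}\|_{L^2(\Pb_\x)}$ over all $1$-Lipschitz functions $f:\R^d\to\Hs$. On $\{s<\zeta\}$, the first term in \eqref{eq:m} is at most $Ck(t-s)(\eta+w_s)|m_s(v)|$ by \eqref{eq:Q}. The second is $m_s$ applied to the deterministic function $\nabla S_{t-s}f\,A\,(\rho_s-\nu)(v)$, whose Lipschitz constant is at most $Ck(t-s)w_s$. By Minkowski's inequality and \eqref{eq:N}, $y$ satisfies \eqref{eq:gron} with $\gamma=C/\sqrt n$ and a constant $C_1$ independent of $\eta$. Fixing $\eta$ small, we get $y\le C/\sqrt n$.

By Proposition~\ref{prop:intro}(i), $\Pb_\x(\zeta\le e^{cn})\le e^{-cn}$ for some $c>0$. Together with Lemma~\ref{lem:mom}, this yields
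\begin{equation}\label{eq:var}
\E_\x|m_t(f)|^2\le\frac Cn\|f\|_\lip^2,\qquad t\le e^{cn},
\end{equation}
for all $\Hs$-valued, and in particular real-valued, Lipschitz functions $f$.

\textbf{$\bullet$ Bias.} Let $f$ be real-valued, $\bar m_t=\E_\x m_t$ and $\varphi_s=S_{t-s}f$. Taking expectations in \eqref{eq:m},
\[
\bar m_t(f)=\int_0^t\Big(Q(\rho_s-\nu,\bar m_s;\varphi_s)+Q(\bar m_s,\rho_s-\nu;\varphi_s)+\E_\x\big\langle m_s(A^*\nabla\varphi_s),m_s(v)\big\rangle_\Hs\Big)ds .
\]
By \eqref{eq:var} and Lemma~\ref{lem:hess}, the last term is at most $Ck(t-s)/n$ in absolute value. By \eqref{eq:Q}, $y(t)=\|\bar m_t\|_*$ then satisfies \eqref{eq:gron} on $[0,e^{cn}]$, with $\gamma=C/n$ and $\eta$ as small as we like. Hence $\|\bar m_t\|_*\le C/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rates}}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Let $\varepsilon$ be smaller than $c_0/2$ and than the exponent of Lemma~\ref{lem:weak}, and set $t_n=e^{\varepsilon n}$.

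\textbf{$\bullet$ The weak error.} By \eqref{eq:key}, the moment bounds \eqref{eq:condmom} and Lemma~\ref{lem:mom}, and the Cauchy--Schwarz inequality, we may replace $\nu^n_t$ by $P_{t\wedge t_n}(\x,\cdot)$ in the two expectations of \eqref{eq:weak}, up to an exponentially small error. By Lemma~\ref{lem:nlstab} and the uniform attraction of $\Cc$, we have $\W(\rho_t,\rho_{t\wedge t_n})\le Ce^{-\lambda t_n/2}$. Lemma~\ref{lem:weak} then gives \eqref{eq:weak}.

\textbf{$\bullet$ Convergence to the QSD.} The bound \eqref{eq:fast} is trivial for $t\le T_0$, and follows from \eqref{eq:cvqsd} for $t\ge t_n$. Let $t=T_0+s\le t_n$. Both $P_{T_0}(\x,\cdot)$ and $\nu^n_\infty$ give mass at least $1-e^{-cn}$ to $G_n$, so
\[
\dtv\big(P_t(\x,\cdot),\nu^n_\infty P_s\big)\le\Delta_n(s)+2e^{-cn}.
\]
Since $\nu^n_\infty P_s\ge e^{-b_ns}\nu^n_\infty$, we also have $\dtv(\nu^n_\infty P_s,\nu^n_\infty)\le b_nt_n\le e^{-cn}$, by Proposition~\ref{prop:rank}. We conclude with \eqref{eq:key} and Lemma~\ref{lem:fastmix}.

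\textbf{$\bullet$ Removing the term $e^{-cn}$.} Under the additional hypothesis, every $\rho$ in the compact set $\overline D\cap\Pc_R$ satisfies $\Phi_{t_\rho}\rho\in\mathcal O$ for some $t_\rho\ge1$, where $\mathcal O$ is the open set of Lemma~\ref{lem:return}. By \eqref{eq:lip}, $\Phi_{t_\rho}$ maps a ball around $\rho$ to a set at positive distance from $\mathcal O^c$. Extract a finite cover. Lemmas~\ref{lem:mom} and~\ref{lem:finite} then give $\sup_\x\Pb_\x(\tau_n\wedge\sigma_n>T_1)\le e^{-cn}$ for some fixed $T_1$.

Together with Lemma~\ref{lem:fastmix}, this shows that \eqref{eq:hyp} holds with $s_n=n$ and $\delta_n=e^{-cn}$, for $c$ small. By \eqref{eq:conseq}, for $t\ge3n$ and $n$ large,
\[
\dtv(\nu^n_t,\nu^n_\infty)\le(Ce^{-cn})^{\lfloor t/3n\rfloor}\le e^{-ct/12}.
\]
For $t\le3n$, the term $e^{-cn}$ of \eqref{eq:fast} is at most $e^{-ct/3}$.
\end{proof}

\section{The double-well model}\label{sec:dw}

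\begin{proof}[Proof of Corollary~\ref{cor:dw}]
Here $F(z)=-\beta(U'(z)+\kappa z)$ and $K(z,\mu)=\beta\kappa\,\mu(\id)$. Assumption~\ref{ass:1} holds with $q=2$, and Assumption~\ref{ass:3}(a),(b) hold with $\Hs=\R$ and $w(z)=12\beta z^2$.

For a fixed point $m$ of $\Psi$, let $p_t$ be the frozen semi-group at $\nu_m$ and $Z$ the corresponding stationary diffusion. Set
\[
\theta_m(t)=\beta\kappa\,\nu_m\big((p_t\id)'\big)=\beta\kappa\,\E\exp\Big(-\beta\int_0^t\big(\kappa+U''(Z_s)\big)ds\Big).
\]
By \eqref{eq:frozen}, $0\le\theta_m(t)\le Ce^{-\lambda_0t}$. By reversibility, $\nu_m((p_t\id)')=-\frac d{dt}\nu_m(\id\cdot p_t\id)$, and therefore
\begin{equation}\label{eq:theta}
\int_0^\infty\theta_m(t)\,dt=\beta\kappa\,\mathrm{Var}_{\nu_m}(\id)=\Psi'(m).
\end{equation}

\textbf{$\bullet$ Linear stability of $\nu=\nu_{m_+}$.} This is known (see \cite{Cor25,CC26}), and we recall the argument. With $\phi(t)=\nu((S_tf)')$, equation \eqref{eq:S} reads $S_tf=p_tf+\beta\kappa\int_0^t\phi(s)\,p_{t-s}\id\,ds$. Hence
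\[
\phi(t)=\nu\big((p_tf)'\big)+\int_0^t\theta_{m_+}(t-s)\phi(s)\,ds .
\]
Since $\Psi'(m_+)<1$, there is $\lambda\in(0,\lambda_0)$ with $\int_0^\infty e^{\lambda t}\theta_{m_+}(t)\,dt<1$. This gives $|\phi(t)|\le Ce^{-\lambda t}\|f\|_\lip$, and then Assumption~\ref{ass:3}(c). By Lemma~\ref{lem:nlstab}, $\nu$ is stable, which settles the case $D=B_\nu$.

\textbf{$\bullet$ The half-spaces.} Let $D=\{\rho:\rho(\id)>a\}$. Tugaut \cite{Tug13} proved that every solution whose initial law has a smooth density, finite entropy and moments of all orders converges weakly to one of the three steady states. These conditions are met by $\Phi_1\rho$ for any $\rho\in\Pc$, and the convergence holds in $\Pc$ by Lemma~\ref{lem:mom}. A solution that stays in $\overline D$ for $t\ge1$ and is not attracted by $\nu$ must therefore converge to $\nu_0$. This is impossible if $a>0$, and the corollary follows in that case.

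For $a\le0$, it remains to see that the set of laws attracted by $\nu_0$ has empty interior. Otherwise it would contain some $\rho$ and its translate by some $\delta>0$. Let $Y$ and $Y'$ be the corresponding solutions of \eqref{eq:nl}, with the same Brownian motion and $Y'_0=Y_0+\delta$. Then $\xi_t=Y'_t-Y_t$ and $\bar\xi_t=\E\xi_t$ satisfy
\[
\dot\xi_t=-k_t\xi_t+\beta\kappa\,\bar\xi_t,\qquad k_t=\beta\Big(\kappa+\int_0^1U''(Y_t+u\xi_t)\,du\Big)\ge-4\beta .
\]
Thus $\xi$ and $\bar\xi$ remain positive, and $\bar\xi_t\to0$ by assumption. By \eqref{eq:theta}, we can fix $S$ with $\int_0^S\theta_0>1$. For $t\ge S$, Duhamel's formula gives
\[
\bar\xi_t\ge I_t\min_{[t-S,t]}\bar\xi,\qquad I_t=\beta\kappa\int_0^S\E\exp\Big(-\int_{t-u}^tk_s\,ds\Big)du .
\]
As $t\to\infty$, $\sup_{[t-S,t]}\xi\to0$ in $L^1$. By synchronous coupling, the path $(Y_{t-S+s})_{s\le S}$ converges in law to the stationary frozen diffusion at $\nu_0$. Since $k$ is bounded below, dominated convergence gives $I_t\to\int_0^S\theta_0>1$. For $t$ large we thus have $\bar\xi_t>\min_{[t-S,t]}\bar\xi$, so the positive continuous function $\bar\xi$ reaches no new minimum. This contradicts $\bar\xi_t\to0$. Hence $Z_D$ has empty interior, and Assumption~\ref{ass:2} holds.
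\end{proof}

\begin{thebibliography}{99}
\bibitem{ATW06} M.~Arnaudon, A.~Thalmaier and F.-Y.~Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.
\bibitem{Ban26} S.~Banerjee. Metastability and sharp propagation-of-chaos thresholds for mean-field interacting diffusions on the circle. arXiv:2610.08755, 2026.
\bibitem{BG16} A.~Bianchi and A.~Gaudilli\`ere. Metastable states, quasi-stationary distributions and soft measures. \emph{Stochastic Process. Appl.} 126, 2016.
\bibitem{CD22} L.-P.~Chaintron and A.~Diez. Propagation of chaos: a review of models, methods and applications, I and II. \emph{Kinet. Relat. Models} 15, 2022.
\bibitem{CV23} N.~Champagnat and D.~Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.} 28, 2023.
\bibitem{CC26} S.~Chan-Ashing and Q.~Cormier. Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria. arXiv:2610.13655, 2026.
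\bibitem{CCM19} J.-R.~Chazottes, P.~Collet and S.~M\'el\'eard. On time scales and quasi-stationary distributions for multitype birth-and-death processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019.
\bibitem{Cor25} Q.~Cormier. On the stability of the invariant probability measures of McKean--Vlasov equations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2025.
\bibitem{Daw83} D.~A.~Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \emph{J. Stat. Phys.} 31, 1983.
\bibitem{DT25} F.~Delarue and A.~Tse. Uniform in time weak propagation of chaos on the torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 2025.
\bibitem{DEGZ20} A.~Durmus, A.~Eberle, A.~Guillin and R.~Zimmer. An elementary approach to uniform in time propagation of chaos. \emph{Proc. Amer. Math. Soc.} 148, 2020.
\bibitem{Ebe16} A.~Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166, 2016.
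\bibitem{EMN76} R.~S.~Ellis, J.~L.~Monroe and C.~M.~Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.} 46, 1976.
\bibitem{EL94} K.~D.~Elworthy and X.-M.~Li. Formulae for the derivatives of heat semigroups. \emph{J. Funct. Anal.} 125, 1994.
\bibitem{FS14} M.~Faure and S.~J.~Schreiber. Quasi-stationary distributions for randomly perturbed dynamical systems. \emph{Ann. Appl. Probab.} 24, 2014.
\bibitem{HM11} M.~Hairer and J.~C.~Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011.
\bibitem{JLB25} L.~Journel and P.~Le Bris. On uniform in time propagation of chaos in metastable cases: the Curie--Weiss model. arXiv:2502.06429, 2025.
\bibitem{Led96} M.~Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648. Springer, 1996.
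\bibitem{Mon25} P.~Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157, 2025.
\bibitem{MR24} P.~Monmarch\'e and J.~Reygner. Local convergence rates for Wasserstein gradient flows and McKean--Vlasov equations with multiple stationary solutions. arXiv:2404.15725, 2024.
\bibitem{Szn91} A.-S.~Sznitman. Topics in propagation of chaos. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464. Springer, 1991.
\bibitem{Tug13} J.~Tugaut. Convergence to the equilibria for self-stabilizing processes in double-well landscape. \emph{Ann. Probab.} 41, 2013.
\end{thebibliography}

\end{document}
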